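\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lin}{span}
\DeclareMathOperator{\NA}{NA}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Norm}{|\mkern-2mu|\mkern-2mu|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Read norms from power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kadets, L\'opez, Mart\'{\i}n and
Werner: if the norm attaining functionals on a Banach space span a
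weak-star modest subspace of the dual, then there is an equivalent norm
whose set of norm attaining functionals contains no two-dimensional
subspace. The new norm is the old one plus the $L_1$-norm of a power
series. The proof uses only the Hahn-Banach theorem, the identity theorem
and the Weierstrass approximation theorem. The same tools yield their
application to subspaces of $\ell_\infty$ containing $c_0$, and extend it
to all spaces that contain $c_0$ and have a weak-star separable dual.
\end{abstract}

\maketitle

\section{Introduction}
A closed subspace $M$ of a real Banach space $X$ is proximinal when every
point of $X$ has a nearest point in $M$. Singer
\cite[Problem~2.1]{Singer} asked whether one can always find such a
subspace of codimension two, and Godefroy \cite[Problem~III]{Godefroy}
asked whether the set $\NA(X)$ of norm attaining functionals always
contains a two-dimensional subspace. The questions are linked because
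$M^\perp\subset\NA(X)$ for every proximinal $M$ of finite codimension
\cite[Proposition~III.4]{Godefroy}. Read \cite{Read} settled the first one
by a counterexample, a renorming of $c_0$. Rmoutil \cite{Rmoutil} proved
that this space is a counterexample to the second one too, and his
deduction was shortened in \cite{KLM}.

Kadets, L\'opez, Mart\'{\i}n and Werner \cite{KLMW} call an equivalent
norm $p$ on $X$ a \emph{Read norm} if $\NA(X,p)$ contains no
two-dimensional subspace. Their main theorem \cite[Theorem~3.1]{KLMW}
provides a Read norm whenever $\Lin(\NA(X))$ is weak-star modest (see
Definition~\ref{def:modest}). Their main application
\cite[Theorem~4.1]{KLMW} is that this hypothesis holds, after renorming,
if $X$ contains $c_0$ and has a countable norming system of functionals.
Later, Mart\'{\i}n \cite{Martin} refined their construction to obtain a
space $X$ for which $\NA(X)$ meets every plane in at most two lines.

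The norms of \cite{KLMW} have the form $\|x\|+\sum_n r_n|v_n^*(x)|$. The
$v_n^*$ are the images of the unit vectors under an injective operator
from $\ell_1$ into a given operator range, and at the same time their
directions are dense in that range. Such a sequence is built in
\cite[Proposition~2.8]{KLMW} from structure theorems on operator ranges,
and \cite{Martin} relies on that construction as well. The density is then
used to locate an index at which the signs coming from three points are
incompatible. The application requires in addition the
Lindenstrauss-Rosenthal extension theorem, a case distinction on
ultrafilters, and $M$-ideals.

The purpose of this note is to prove both theorems in full without these
tools. We use norms of the form
$$
p(x)=\|x\|+\int_0^{1/2}\Bigl|\sum_{n=1}^\infty y_n(x)\,t^n\Bigr|\,dt ,
$$
where $y_n\in X^*$. On $c_0$, the coordinate functionals will do. The
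point is that a non-zero power series vanishes only on a null set, so its
sign has modulus one almost everywhere. Each $f\in\NA(X,p)$ therefore
determines a function of \emph{constant modulus} $p^*(f)$, and this
function depends linearly on $f$. But if $|\varphi_1|=|\varphi_2|=1$, then
$(\varphi_1+\varphi_2)(\varphi_1-\varphi_2)=0$, so the two factors cannot
both have constant non-zero modulus.

Several ingredients are borrowed. Adding a term $\|Rx\|$ to the norm is
Read's strategy. Splitting a support functional into two parts, which
modesty then separates, is the scheme of \cite{KLMW}. The identity theorem
also occurs in \cite[Lemma~2.5]{KLMW}, where it serves to verify modesty.
What seems to be new is to make $Rx$ itself an analytic function in $L_1$,
which removes the need for dense directions.

Section~\ref{sect:prelim} contains the definitions and two standard
lemmas. The main theorem is proved in Section~\ref{sect:main}, and the
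application in Section~\ref{sect:appl}, where a countable separating
family of functionals turns out to be enough. Section~\ref{sect:variant},
which is not needed for these results, gives a strictly convex variant
that also recovers Mart\'{\i}n's example.

\subsection{Notation and terminology}
All spaces are real and $\N=\{1,2,\dots\}$. We write $\NA(X)$ for the set
of $f\in X^*$ such that $f(x)=\|f\|\|x\|$ for some $x\neq0$. For an
equivalent norm $p$, the corresponding set is $\NA(X,p)$ and the dual norm
is $p^*$. The spaces $L_1$, $L_2$, $L_\infty$ and all integrals refer to
Lebesgue measure on $I=[0,1/2]$, and $t^n$ also denotes the function
$t\mapsto t^n$ on $I$. Numbered references to \cite{KLMW} follow the
preprint of October 2017.

\section{Preliminaries}\label{sect:prelim}
We begin with the hypothesis of the main theorem.

\begin{definition}[{\cite[Definition~2.3]{KLMW}}]\label{def:modest}
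An \emph{operator range} in $X^*$ is the image $Y=T(E)$ of an
infinite-dimensional Banach space $E$ under a bounded injective operator
$T\colon E\longrightarrow X^*$. A subspace $F\subset X^*$ is
\emph{weak-star modest} if $F\cap Y=\{0\}$ for some operator range $Y$
which is norm separable and weak-star dense in $X^*$.
\end{definition}

Our renormings come from the following operators.

\begin{definition}
Let $(y_n)$ be a bounded sequence in $X^*$ that separates the points of
$X$. Its \emph{power series operator} $R\colon X\longrightarrow L_1$ is
given by
$$
[Rx](t)=\sum_{n=1}^\infty y_n(x)\,t^n\qquad(x\in X,\ t\in I).
$$
\end{definition}

For $x\neq0$ this is a non-zero power series converging on $(-1,1)$. By
the identity theorem, \emph{$Rx$ has only finitely many zeros in $I$}. The
convergence is uniform on $I$, so $R$ is bounded and
\begin{equation}\label{eq:adjoint}
R^*\varphi=\sum_{n=1}^\infty c_n(\varphi)\,y_n,\quad\text{where }
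c_n(\varphi)=\int\varphi(t)\,t^n\,dt\qquad(\varphi\in L_\infty).
\end{equation}
Note that $|c_n(\varphi)|\leq 2^{-n}\|\varphi\|_\infty$.

\begin{lemma}\label{lem:moments}
If $\varphi\in L_\infty$ and $c_{2k}(\varphi)=0$ for all large $k$, then
$\varphi=0$.
\end{lemma}

\begin{proof}
For some $N$, the function $t^{2N}\varphi$ annihilates all polynomials in
$t^2$. These are dense in $C(I)$ by the Weierstrass theorem, so
$t^{2N}\varphi=0$ a.e.
\end{proof}

The second lemma is the usual description of the support functionals of a
sum of two norms; compare \cite[Lemma~2.1(c)]{KLMW}.

\begin{lemma}\label{lem:support}
Let $R$ be a power series operator on $X$ and put $p(x)=\|x\|+\|Rx\|_1$.
Every $f\in\NA(X,p)$ can be written as
$$
f=g+R^*\varphi,\quad\text{with } g\in\NA(X),\ \varphi\in L_\infty,\
|\varphi|=p^*(f)\text{ a.e.}
$$
\end{lemma}

\begin{proof}
Let $\lambda=p^*(f)$. The map $x\mapsto(x,Rx)$ embeds $(X,p)$
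isometrically in $X\oplus_1L_1$. By the Hahn-Banach theorem,
$f=g+R^*\varphi$ with $\|g\|\leq\lambda$ and
$\|\varphi\|_\infty\leq\lambda$. If $f$ attains its norm at $x\neq0$, then
$$
g(x)+\int\varphi\,Rx=\lambda\|x\|+\lambda\int|Rx|.
$$
This forces $g(x)=\lambda\|x\|$ and $\varphi\,Rx=\lambda|Rx|$ a.e. Hence
$g\in\NA(X)$ and, since $Rx\neq0$ a.e., $\varphi=\lambda\sign(Rx)$ a.e.
\end{proof}

\section{The main construction}\label{sect:main}
The condition that we shall impose on $R$ is
\begin{equation}\label{eq:star}
R^*\varphi\notin\Lin(\NA(X))\quad\text{for every non-zero }
\varphi\in L_\infty. \tag{$*$}
\end{equation}

\begin{prop}\label{prop:key}
Let $R$ be a power series operator on $X$ satisfying \eqref{eq:star}, and
put $p(x)=\|x\|+\|Rx\|_1$. If $f_1,f_2\in\NA(X,p)$ are linearly
independent and $p^*(f_1)=p^*(f_2)=1$, then at least one of $f_1+f_2$ and
$f_1-f_2$ lies outside $\NA(X,p)$. In particular, $p$ is a Read norm.
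\end{prop}

\begin{proof}
Suppose that both functionals $f_\pm=f_1\pm f_2$ belong to $\NA(X,p)$.
Write $f_i=g_i+R^*\varphi_i$ for $i\in\{1,2,+,-\}$ as in
Lemma~\ref{lem:support}. Then
$$
R^*(\varphi_1\pm\varphi_2-\varphi_\pm)=g_\pm-(g_1\pm g_2)\in\Lin(\NA(X)),
$$
so $\varphi_\pm=\varphi_1\pm\varphi_2$ by \eqref{eq:star}. Thus, almost
everywhere,
$$
p^*(f_+)\,p^*(f_-)=|\varphi_+\varphi_-|=|\varphi_1^2-\varphi_2^2|=0.
$$
So $f_1=f_2$ or $f_1=-f_2$, a contradiction.
\end{proof}

This already gives the theorems of Read and Rmoutil, with an explicit
norm.

\begin{corollary}
The formula
$$
p(x)=\max_n|x_n|+\int_0^{1/2}\Bigl|\sum_{n=1}^\infty x_nt^n\Bigr|\,dt
$$
defines a Read norm on $c_0$. Hence $(c_0,p)$ has no proximinal subspace
of finite codimension at least two.
\end{corollary}

\begin{proof}
Here $R^*\varphi=(c_n(\varphi))_n\in\ell_1$, while $\NA(c_0)$ is the space
of finitely supported sequences. So \eqref{eq:star} follows from
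Lemma~\ref{lem:moments}.
\end{proof}

In the general case, a triangular system takes the place of the coordinate
functionals. It is obtained by elimination, as in the usual construction
of a Markushevich basis \cite[Proposition~1.f.3]{LT}.

\begin{theorem}[{\cite[Theorem~3.1]{KLMW}}]\label{thm:main}
Let $X$ be a Banach space for which $\Lin(\NA(X))$ is weak-star modest.
Then $X$ has a Read norm $p$ with the following additional property: for
linearly independent $f_1,f_2\in\NA(X,p)$ with $p^*(f_1)=p^*(f_2)=1$, the
functionals $f_1+f_2$ and $f_1-f_2$ do not both belong to $\NA(X,p)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} it suffices to find a power series operator
satisfying \eqref{eq:star}. Let $Y=T(E)$ be as in
Definition~\ref{def:modest}, with $Y\cap\Lin(\NA(X))=\{0\}$. As $Y$ is
separable and infinite-dimensional, it contains a linearly independent
sequence $(w_n)$ whose span is dense in $Y$. We choose $y_n\in Y$ and
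$x_n\in X$ inductively so that
\begin{equation}\label{eq:triangular}
y_n(x_n)\neq0\quad\text{and}\quad y_n(x_k)=0\quad\text{for }k<n.
\end{equation}
Namely, let $y_n$ be $w_n$ minus the linear combination of
$y_1,\dots,y_{n-1}$ that agrees with $w_n$ at $x_1,\dots,x_{n-1}$. This
combination exists because the matrix $(y_j(x_k))_{j,k<n}$ is triangular
with non-zero diagonal. Then $y_n\neq0$, so $x_n$ can be chosen. Finally,
rescale so that $\|T^{-1}y_n\|=1$ for all $n$.

The sequence $(y_n)$ is bounded. It has the same span as $(w_n)$, and this
span is weak-star dense in $X^*$, so $(y_n)$ separates points. Let $R$ be
its power series operator. For $\varphi\in L_\infty$ we have, by
\eqref{eq:adjoint} and the completeness of $E$,
$$
R^*\varphi=\sum_n c_n(\varphi)\,y_n
=T\Bigl(\sum_n c_n(\varphi)\,T^{-1}y_n\Bigr)\in Y.
$$
If $R^*\varphi\in\Lin(\NA(X))$, it follows that
$\sum_nc_n(\varphi)y_n=0$. Evaluating at $x_1,x_2,\dots$ in turn and using
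\eqref{eq:triangular}, we get $c_n(\varphi)=0$ for all $n$. So
$\varphi=0$ by Lemma~\ref{lem:moments}.
\end{proof}

\section{Application to spaces containing
\texorpdfstring{$c_0$}{c0}}\label{sect:appl}
The dual $X^*$ is weak-star separable exactly when some sequence in $X^*$
separates the points of $X$. This is the case if $X$ has a countable
norming system of functionals, that is, if $X$ embeds in $\ell_\infty$.
So the next result contains \cite[Theorem~4.1]{KLMW}.

\begin{theorem}\label{thm:appl}
Suppose that $X$ contains an isomorphic copy of $c_0$ and that $X^*$ is
weak-star separable. Then there are an equivalent norm $\Norm\cdot\Norm$
on $X$ and a power series operator $R$ satisfying \eqref{eq:star} for
$(X,\Norm\cdot\Norm)$. Consequently, $\Lin(\NA(X,\Norm\cdot\Norm))$ is
weak-star modest and $\Norm x\Norm+\|Rx\|_1$ is a Read norm on $X$.
\end{theorem}

The norm $\Norm\cdot\Norm$ is supplied by the following lemma. Combining
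extended coordinate functionals with a quotient norm is a familiar device
(see \cite[Section~4]{AMR} for a renorming in this spirit), and the final
perturbation is the classical argument for $c_0$ from \cite{Lin}.

\begin{lemma}\label{lem:renorm}
Let $(e_n)$ be a sequence in $X$ equivalent to the unit vector basis of
$c_0$. There is an equivalent norm on $X$ for which every norm attaining
functional vanishes at all but finitely many $e_n$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed span of $(e_n)$, and let $e_n^*\in X^*$ be
Hahn-Banach extensions of the coordinate functionals. There are constants
$K,C$ with $\|e_n^*\|\leq K$ for all $n$ and
$\|z\|\leq C\sup_n|e_n^*(z)|$ for all $z\in Z$. Define
$$
\Norm x\Norm=\max\Bigl\{\sup_n|e_n^*(x)|,\ 2K\dist(x,Z)\Bigr\}.
$$
Then $\Norm x\Norm\leq2K\|x\|$. For every $z\in Z$,
$$
\|x\|\leq\|x-z\|+C\sup_n|e_n^*(z)|\leq(1+CK)\|x-z\|+C\sup_n|e_n^*(x)|,
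$$
and taking the infimum over $z$ shows that the two norms are equivalent.

Let $f$ attain its maximum over the new unit ball at $x$. Since
$e_n^*(z)\to0$ for $z\in Z$, we have
$\limsup_n|e_n^*(x)|\leq K\dist(x,Z)\leq\frac12$. For all large $n$,
therefore, $|e_n^*(x)|\leq\frac34$. Then $\Norm x\pm\frac14e_n\Norm\leq1$,
so $f(x\pm\frac14e_n)\leq f(x)$, that is, $f(e_n)=0$.
\end{proof}

It remains to construct $R$. The odd powers of $t$ will separate points,
and the even powers will give \eqref{eq:star}. Each even power is used
infinitely often, a trick similar to one in the proof of
\cite[Proposition~2.10]{KLMW}.

\begin{proof}[Proof of Theorem~\ref{thm:appl}]
Take a sequence $(h_k)$ in the unit ball of $X^*$ that separates points,
and put $Gx=\sum_k h_k(x)\,t^{2k-1}$. Let $(e_n)\subset X$ be equivalent
to the unit vector basis of $c_0$. It is bounded and weakly null, so
$$
\|Ge_n\|_1\leq\sum_k4^{-k}|h_k(e_n)|\longrightarrow0 .
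$$
Passing to a subsequence, we may assume that $\|Ge_n\|_1\leq4^{-n}$. Let
$\Norm\cdot\Norm$ and $(e_n^*)$ be as in Lemma~\ref{lem:renorm} and its
proof. Fix a map $m\colon\N\longrightarrow\N$ that takes every value
infinitely often, and define
$$
Rx=Gx+\sum_{n=1}^\infty2^{-n}e_n^*(x)\,t^{2m(n)} .
$$
This is the power series operator of the bounded separating sequence given
by $y_{2k-1}=h_k$ and $y_{2k}=\sum_{m(n)=k}2^{-n}e_n^*$.

Suppose that $R^*\varphi\in\Lin(\NA(X,\Norm\cdot\Norm))$. By
Lemma~\ref{lem:renorm}, for all large $n$,
$$
0=2^n[R^*\varphi](e_n)=2^n\int\varphi\,Ge_n+c_{2m(n)}(\varphi),
$$
whence $|c_{2m(n)}(\varphi)|\leq2^{-n}\|\varphi\|_\infty$. Letting
$n\to\infty$ along $m^{-1}(k)$, we obtain $c_{2k}(\varphi)=0$ for every
$k$. So $\varphi=0$ by Lemma~\ref{lem:moments}. This proves
\eqref{eq:star}, and Proposition~\ref{prop:key} gives the Read norm.

By \eqref{eq:star}, $R^*$ is injective and the operator range
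$R^*(L_\infty)$ meets $\Lin(\NA(X,\Norm\cdot\Norm))$ only at $0$. This
range is separable by \eqref{eq:adjoint}, and it is weak-star dense
because $R$ is injective. This proves the modesty.
\end{proof}

The hypothesis on $X^*$ is necessary for the modesty assertion, directly
from Definition~\ref{def:modest}. It is strictly weaker than the one in
\cite{KLMW}: the Johnson-Lindenstrauss space \cite[Example~1]{JL} contains
$c_0$ and has a weak-star separable dual, but does not embed in
$\ell_\infty$.

\section{A variant, and limits of the construction}\label{sect:variant}
The norms of \cite{KLMW} are also strictly convex. One more summand gives
this property here, and leads to the main result of \cite{Martin}.

\begin{prop}\label{prop:variant}
Let $R$ be a power series operator on $X$ satisfying \eqref{eq:star}, and
put $q(x)=\|x\|+\|Rx\|_1+\|Rx\|_2$. Then:
\begin{enumerate}
\item[(a)] $q$ is a strictly convex Read norm with the additional property
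stated in Theorem~\ref{thm:main};
\item[(b)] if $\|\cdot\|$ is smooth, then $\NA(X,q)$ meets every
two-dimensional subspace of $X^*$ in at most two lines.
\end{enumerate}
\end{prop}

\begin{proof}
The norm $q$ is strictly convex because $R$ is injective and $L_2$ is
strictly convex. Let $f_1,f_2,f_3$ be functionals of $q^*$-norm one that
attain their norms at non-zero points $x_1,x_2,x_3$, and suppose that
$f_3=af_1+bf_2$. Changing the signs of the pairs $(f_i,x_i)$, and those of
$a,b$ accordingly, we may assume that all $Rx_i$ are positive on an
interval $(0,\delta)$. The proof of Lemma~\ref{lem:support}, carried out
in $X\oplus_1L_1\oplus_1L_2$, gives
$$
f_i=g_i+R^*(\sign u_i+u_i),\qquad u_i=Rx_i/\|Rx_i\|_2\in L_\infty,
$$
where $\|g_i\|=1$ and $g_i(x_i)=\|x_i\|$. By \eqref{eq:star} and
continuity,
$$
1+u_3=a(1+u_1)+b(1+u_2)\quad\text{on }(0,\delta).
$$
The $u_i$ are power series without constant term. Comparing coefficients,
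we find that $a+b=1$ and that $u_3=au_1+bu_2$ on all of $I$.

(a) As $a+b\neq0$, no $f_3$ as above is a multiple of $f_1-f_2$. Hence, if
$f_1$ and $f_2$ are linearly independent and have the signs chosen above,
then $f_1-f_2\notin\NA(X,q)$.

(b) If the $f_i$ lay on three different lines, then $ab\neq0$, and
$$
1=\|au_1+bu_2\|_2^2=(a+b)^2-ab\,\|u_1-u_2\|_2^2
$$
would give $u_1=u_2$. Then $x_1$ is a positive multiple of $x_2$, so
$g_1=g_2$ by smoothness. Thus $f_1=f_2$, a contradiction.
\end{proof}

Every separable Banach space has an equivalent smooth norm with the same
norm attaining functionals as the given one (see the proof of
\cite[Theorem~9(4)]{DGS}), and such a change of norm preserves
\eqref{eq:star}. So Theorem~\ref{thm:appl} and
Proposition~\ref{prop:variant} give a norm as in (b) on every separable
space containing $c_0$, a result first proved in \cite{Martin}.

We have not treated the further results of \cite{KLMW} on biduals,
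roughness and diameters of slices. Also, the last paragraph of the proof
of Theorem~\ref{thm:appl} shows that \eqref{eq:star} always implies
weak-star modesty, so our construction applies to exactly the same norms
as \cite[Theorem~3.1]{KLMW}. In particular, it does not decide whether
every separable non-reflexive space has a Read norm
\cite[Problem~5.1]{KLMW}.

\end{document}
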